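\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ab}{|\cdot|}

\title[Siegel cusp forms of all weights]
{Dimensions of Siegel cusp forms of all weights with respect to
the non-split symplectic groups}
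\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kitayama's dimension formula for Siegel cusp forms of weight
$\det^k\otimes\mathrm{Sym}_j$ on the non-split groups $\Gamma(D_1,D_2)$ assumes
$k\ge5$. We remove this assumption. The formula holds for all $k\ge3$, provided that
$1$ is added when $(k,j)=(3,0)$; this proves two conjectures of Hashimoto and extends
them to all $D_1,D_2,j$. The spaces vanish for $k\le1$. For $k=2$ the formula is false,
and we replace it by an exact formula in terms of elliptic and paramodular newforms.
We use Hodge theory and the endoscopic classification of Arthur and Ishimoto.
\end{abstract}

\maketitle

\section{Introduction}

An indefinite division quaternion algebra $B$ over $\bQ$, together with a factorization
$D=D_1D_2$ of its discriminant, determines an arithmetic subgroup $\Gamma(D_1,D_2)$ of
$Sp(2;\bR)$ of $\bQ$-rank one (see subsection \ref{subsec:groups}).
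Kitayama \cite{Kit11} found an explicit expression $\Phi_{k,j}(D_1,D_2)$ which, for
$k\ge5$, is the dimension of the space $S_{k,j}(\Gamma(D_1,D_2))$ of cusp forms of
weight $\det^k\otimes\mathrm{Sym}_j$.
Our main theorem (Theorem \ref{thm:main}) treats every integer $k$.
For even $j$ it gives
\[
\dim S_{k,j}(\Gamma(D_1,D_2))=
\begin{cases}
\Phi_{k,j}(D_1,D_2)&\text{if }k\ge3\text{ and }(k,j)\ne(3,0),\\
\Phi_{3,0}(D_1,D_2)+1&\text{if }(k,j)=(3,0),\\
0&\text{if }k\le1,
\end{cases}
\]
and for $k=2$ it expresses the dimension through newforms on split groups.
As an illustration, let $p\ge5$ be a prime and put $e=\big(\frac{-1}{p}\big)$,
$e'=\big(\frac{-3}{p}\big)$. Then
\begin{align*}
\dim S_{3,0}(\Gamma(1,2p))={}&1+\frac{p^2-1}{960}+\frac{p-1}{24}
+\frac{(4-e)(p-e)}{96}+\frac{(3-e')(p-e')}{24}\\
&-\frac{1-e}{8}-\frac{1-e'}{3}-\frac{(1-e)(1+e')}{24}\\
&-\frac25\Big(1-\big(\tfrac p5\big)\Big)-\frac18\Big(1-\big(\tfrac2p\big)\Big).
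\end{align*}

The formula of \cite{Kit11} extends work of Arakawa \cite{Ara81}, Hashimoto
\cite{Has84} and Wakatsuki \cite{Wak12}. All of these use the Selberg trace formula
with a kernel that requires $k\ge5$. Hashimoto conjectured the above values for
$k=3,4$ when $j=0$ and $D_2=1$ \cite[Conjectures 4.3, 4.4]{Has84}, and Kitayama
suggested that they persist for all $D_2$ \cite[section 6]{Kit11}.
For the split group, Ibukiyama \cite{Ibu07} settled scalar weight three at parahoric
prime level, and Petersen \cite{Pet15} treated the vector valued case at level one.
The scalar case $k=4$ is within reach of classical vanishing theorems; the real
difficulty lies in $k\le3$.

Correspondences between forms on the split group and on its inner twists were
conjectured by Ibukiyama and Kitayama \cite{IK17} and by Ibukiyama \cite{Ibu18}.
R\"osner and Weissauer \cite{RW21} proved the conjecture of \cite{IK17} by
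cohomological methods. Weight two is not cohomological, so those methods do not
reach it. Our formula for $k=2$ is a correspondence of the same kind.

The proof has two steps. We first show that $\Phi_{k,j}$ is an Euler characteristic of
coherent cohomology, and we compute the higher cohomology for $k\ge3$.
Apart from the constants, the only term that survives is $S_{1,j+2}$, at $k=3$.
The idea of prolonging a dimension formula by its quasi-polynomial dependence on $k$
is Ibukiyama's \cite{Ibu07}, as is the role of holomorphic two-forms in weight three.
In the split case forms of weight one can be studied through their Fourier--Jacobi
expansions (see also Weissauer \cite{Wei92}), but our groups have no one-dimensional
cusps. In the second step we therefore sort the cusp forms by their Arthur parameters,
as Schmidt \cite{Sch18} did for paramodular groups. This gives both the vanishing in
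weight one and the formula in weight two.

Section \ref{sec:pre} fixes notation and section \ref{sec:main} states the results.
The two steps occupy sections \ref{sec:coh} and \ref{sec:spec}.
Section \ref{sec:ex} contains examples, which show in particular that $\Phi_{2,j}$ is
neither an upper nor a lower bound for the dimension.

\section{Preliminaries}\label{sec:pre}

\subsection{The groups and their cusp forms}\label{subsec:groups}

Let $\widetilde G$ be the group of similitudes of the hermitian form
$x_1\overline{y_2}+x_2\overline{y_1}$ on $B^2$, and let $G$ be its group of isometries.
We identify $G(\bR)$ with $Sp(2;\bR)$, which acts on the Siegel upper half space $\fH_2$.
Let $\fO$ be a maximal order of $B$ and $\fA$ its two-sided ideal of reduced norm
$D_2$. Then $\Gamma(D_1,D_2)$ is the stabilizer in $G(\bQ)$ of $L=\fA\oplus\fO$.

For an arithmetic subgroup $\Gamma\subset G(\bQ)$, let $M_{k,j}(\Gamma)$ be the space
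of holomorphic modular forms of weight $\det^k\otimes\mathrm{Sym}_j$.
The subspace $S_{k,j}(\Gamma)$ consists of the forms whose Fourier expansion at each
cusp involves only positive definite indices. This is equivalent to the boundedness
condition of \cite{Kit11}, except that the latter admits the constants in weight $(0,0)$.
Since $-1\in\Gamma(D_1,D_2)$, odd $j$ gives zero, and \emph{we assume throughout that
$j\ge0$ is even}.

\begin{lemma}\label{lem:elem}
$(1)$ If $j>0$, then $M_{k,j}(\Gamma)=S_{k,j}(\Gamma)$.
$(2)$ If $k\le0$, then $S_{k,j}(\Gamma)=0$.
\end{lemma}

\begin{proof}
The Fourier indices are pure quaternions, so every nonzero index is nondegenerate.
A constant term is fixed by a subgroup of finite index in the norm one units of $\fO$.
Such a subgroup is Zariski dense in $SL_2$, which proves (1).
A nonzero cusp form generates a nontrivial unitary module of lowest weight $(k+j,k)$,
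and there is none for $k\le0$ \cite{EHW83}. This proves (2).
\end{proof}

\subsection{Automorphic representations}\label{subsec:aut}

The group $H=\widetilde G/\mathbb G_m$ is the special orthogonal group of a quadratic
space of signature $(3,2)$. The group $H_p=H(\bQ_p)$ is split if and only if $p\nmid D$.
Let $K_p\subset H_p$ be the image of the stabilizer of $L\otimes\bZ_p$ in
$\widetilde G(\bQ_p)$. It is a maximal parahoric subgroup, hyperspecial for $p\nmid D$.

For $k\ge1$, let $\cB_{k,j}$ be the irreducible representation of $H(\bR)$ whose
restriction to the identity component contains the module of lowest weight $(k+j,k)$.
The similitude maps the stabilizer of $L\otimes\bZ_p$ onto $\bZ_p^\times$. Hence strong
approximation for $G$ gives
\begin{equation}\label{eq:adelic}
\dim S_{k,j}(\Gamma(D_1,D_2))=\sum_{\pi:\ \pi_\infty\simeq\cB_{k,j}}
m_{\mathrm{cusp}}(\pi)\prod_p\dim\pi_p^{K_p},
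\end{equation}
where $m_{\mathrm{cusp}}(\pi)$ is the multiplicity of $\pi$ in the cuspidal spectrum of $H$.

Let $\tau_a$ be the representation of the Weil group $W_\bR$ induced from $(z/|z|)^a$.
The $L$-parameter of $\cB_{k,j}$ is (see \cite{Sch17})
\[
\phi_{k,j}=\tau_{j+2k-3}\oplus\tau_{j+1}\quad(k\ge2),\qquad
\phi_{1,j}=\tau_j\ab^{1/2}\oplus\tau_j\ab^{-1/2}.
\]
For $k\ge2$, $\cB_{k,j}$ is tempered, and it is the non-generic member of an $L$-packet
with two elements. By Wallach's theorem \cite{Wal84}, a discrete automorphic
representation that is tempered at infinity is cuspidal. So for $k\ge2$ we may use
discrete multiplicities in \eqref{eq:adelic}.

\subsection{Newforms on split groups}\label{subsec:new}

Let $\cN_r(n)$ be the set of normalized elliptic newforms of weight $r$ on $\Gamma_0(n)$.
For $f\in\cN_r(n)$ and $p\mid n$, let $w_p(f)$ be the Atkin--Lehner eigenvalue.
We write $\xi$ for the nontrivial unramified quadratic character of $\bQ_p^\times$.
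If $n$ is squarefree, the component at $p\mid n$ of the representation generated by $f$
is the Steinberg representation $\St$ when $w_p(f)=-1$, and $\xi\St$ when $w_p(f)=1$.
The root number is $(-1)^{r/2}\prod_{p\mid n}w_p(f)$.

A paramodular newform is \emph{of general type} if its spinor $L$-function is that of a
cuspidal representation of $GL_4(\bA)$. Let $k\ge2$. Up to scalars, such newforms of
weight $(k,j)$ and level $n$ correspond bijectively to the symplectic cuspidal
representations of $GL_4(\bA)$ with conductor $n$ and archimedean parameter $\phi_{k,j}$.
The correspondence preserves Euler factors \cite{RS07}, \cite{Sch18}.
We normalize $L$-functions so that the central point is $s=1/2$.

\section{Main result}\label{sec:main}

Let $\Phi_{k,j}(D_1,D_2)$ be the sum $\sum_{i=1}^{12}H_i+\sum_{i=1}^3I_i$ of
\cite[Theorem 3.1]{Kit11}, evaluated at an arbitrary integer $k$. We need only two of
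its properties. It equals $\dim S_{k,j}(\Gamma(D_1,D_2))$ for $k\ge5$. For fixed $j$ it
is a quasi-polynomial in $k$, that is, a polynomial whose coefficients are periodic in $k$.

Let $\omega(n)$ be the number of prime divisors of $n$, and write $[m,n]$ for the least
common multiple. For $k\ge2$ we define the following numbers.

\smallskip
(i) For $c\mid D_1$, $g_{k,j}(c)$ is the number of paramodular newforms of general type,
up to scalars, of weight $(k,j)$ and level $Dc$, whose spinor Euler factor at each
$p\mid c$ is $(1-p^{-1-2s})^{-1}$.

(ii) Put $\kappa=1/2$ if $k=2$ and $\kappa=1$ otherwise, and
\[
y_{k,j}=\kappa\sum_{\substack{d\mid D\\ \omega(d)\text{ odd}}}\ \sum_{c\mid D_1}
\sharp\left\{(f,f')\ \middle|\
\begin{array}{l}f\in\cN_{j+2k-2}([d,c]),\ f'\in\cN_{j+2}([D/d,c]),\\
w_p(f)=-w_p(f')\text{ for all }p\mid c\end{array}\right\}.
\]

(iii) Put $s_{k,j}=0$ for $j>0$. Let $s_{k,0}$ be the number of
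$f\in\bigsqcup_{n\mid D}\cN_{2k-2}(n)$ such that
\[
\sharp\{p\mid\gcd(n,D_2)\ ;\ w_p(f)=1\}\equiv k\pmod 2.
\]

\begin{theorem}\label{thm:main}
Let $k$ be an integer and $j\ge0$ an even integer. Then
\[
\dim S_{k,j}(\Gamma(D_1,D_2))=
\begin{cases}
\Phi_{k,j}(D_1,D_2)&\text{if }k\ge3,\ (k,j)\ne(3,0),\\[2pt]
\Phi_{3,0}(D_1,D_2)+1&\text{if }(k,j)=(3,0),\\[2pt]
\sum_{c\mid D_1}2^{\omega(c)}g_{2,j}(c)+y_{2,j}+s_{2,j}&\text{if }k=2,\\[2pt]
0&\text{if }k\le1.
\end{cases}
\]
\end{theorem}

\begin{remark}
(1) The formula for $k=2$ is exact, but it is not a closed formula, because none is known
for $g_{2,j}$. This term cannot be avoided. For $D_1=1$ the theorem shows that computing
$\dim S_{2,j}(\Gamma(1,D))$ is equivalent to counting the paramodular newforms of general
type of weight $(2,j)$ and level $D$. For $j=0$ these are the forms that occur in the
paramodular conjecture for abelian surfaces.

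(2) The cases $k=1,2,3$ use the classification of Arthur \cite{Art13} and Ishimoto
\cite{Ish24}. By \cite{AGIKMS}, the one input that remained outstanding in \cite{Art13}
is the twisted weighted fundamental lemma, which is the subject of the recent preprints
\cite{HD26} and \cite{GP26}. The cases $k\ge4$ and $k\le0$, and the inequality $\ge$ for
$k=3$, do not use this classification.
\end{remark}

\section{The contribution of higher cohomology}\label{sec:coh}

In this section $\Gamma$ is any arithmetic subgroup of $G(\bQ)$.

\begin{proposition}\label{prop:coh}
For each even $j\ge0$ there is a quasi-polynomial $\chi_{k,j}(\Gamma)$ in $k$ such that
\begin{align*}
\dim S_{k,j}(\Gamma)&=\chi_{k,j}(\Gamma)\qquad(k\ge4),\\
\dim S_{3,j}(\Gamma)&=\chi_{3,j}(\Gamma)+\dim S_{1,j+2}(\Gamma)+\delta_{j,0}.
\end{align*}
\end{proposition}

Choose a neat normal subgroup $\Gamma'$ of finite index in $\Gamma$, and put
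$\Delta=\Gamma/\Gamma'$ and $U=\Gamma'\backslash\fH_2$. Choose a smooth projective
toroidal compactification $X$ of $U$ on which $\Delta$ acts and whose boundary $E$ has
simple normal crossings. Let $\cE_{k,j}$ be Mumford's canonical extension \cite{Mum77}
of the automorphic bundle of weight $(k,j)$. Then
\[
H^0(X,\cE_{k,j})=M_{k,j}(\Gamma'),\qquad H^0(X,\cE_{k,j}(-E))=S_{k,j}(\Gamma'),
\]
and there are $\Delta$-equivariant isomorphisms $\Omega_X^3\simeq\cE_{3,0}(-E)$ and
$\cE_{k,j}^\vee\simeq\cE_{-k-j,j}$.

Let $a\ge b\ge0$ with $a+b$ even. The representation of $G$ with highest weight $(a,b)$
factors through $H$ and is defined over $\bQ$. It gives a polarizable variation of Hodge
structure $\bV$ on $U$ of weight $a+b$. We quote the degeneration of the dual BGG spectral
sequence (\cite{Fal83}, \cite[Corollary 4.2.3]{HZ01}; cf.\ \cite[Theorem VI.5.5]{FC90}).

\begin{theorem}\label{thm:bgg}
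The graded pieces of the Hodge filtration on $H^q(U,\bV_\bC)$ vanish, except for the
following four. The identifications are $\Delta$-equivariant.
\begin{align*}
\Gr^0&=H^q(X,\cE_{-a,a-b}),&\Gr^{b+1}&=H^{q-1}(X,\cE_{-a,a+b+2}),\\
\Gr^{a+2}&=H^{q-2}(X,\cE_{1-b,a+b+2}),&\Gr^{a+b+3}&=H^{q-3}(X,\cE_{b+3,a-b}).
\end{align*}
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:coh}]
For $k\in\bZ$ put
\[
h^q=\dim H^q(X,\cE_{k,j}(-E))^\Delta,\qquad\chi_{k,j}(\Gamma)=h^0-h^1+h^2-h^3.
\]
Thus $h^0=\dim S_{k,j}(\Gamma)$. We have $\cE_{k,j}=\cE_{0,j}\otimes\cE_{1,0}^{\otimes k}$.
By the holomorphic Lefschetz formula \cite{AS68}, the alternating trace of an element of
$\Delta$ on $H^*(X,\cE_{k,j}(-E))$ is a finite sum of terms $\zeta^kR(k)$, where $\zeta$
is a root of unity and $R$ is a polynomial. Averaging over $\Delta$ shows that
$\chi_{k,j}(\Gamma)$ is a quasi-polynomial in $k$.

Now let $k\ge3$ and take $(a,b)=(k+j-3,k-3)$. By Serre duality,
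$H^{3-q}(X,\cE_{k,j}(-E))$ is dual to $H^q(X,\cE_{3-k-j,j})=\Gr^0H^q(U,\bV_\bC)$.

The Baily--Borel compactification $U^*$ is a projective threefold, and $U^*\setminus U$ is
finite because $B$ is a division algebra. Hence the restriction
$IH^q(U^*,\bV)\to H^q(U,\bV)$ is an isomorphism for $q\le2$. By \cite{Sai90} it is a
morphism of mixed Hodge structures, and its source is pure of weight $a+b+q$.
Hodge symmetry therefore gives
\[
h^{3-q}=\dim\big(\Gr^{a+b+q}H^q(U,\bV_\bC)\big)^\Delta\qquad(q=0,1,2).
\]
We read off the right side from Theorem \ref{thm:bgg}.

For $q=0$ only $\Gr^0$ can be nonzero, so we need $a=b=0$, and then we obtain the
constants. Thus $h^3=1$ if $(k,j)=(3,0)$, and $h^3=0$ otherwise.

For $q=1$ only $\Gr^0$ and $\Gr^{b+1}$ can be nonzero, so again we need $a=b=0$.
We then obtain $M_{0,2}(\Gamma)$, which vanishes by Lemma \ref{lem:elem}. Thus $h^2=0$.

For $q=2$ only $\Gr^0$, $\Gr^{b+1}$ and $\Gr^{a+2}$ can be nonzero, so we need $b=0$.
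We then obtain $M_{1,j+2}(\Gamma)=S_{1,j+2}(\Gamma)$. Thus $h^1=0$ for $k\ge4$, and
$h^1=\dim S_{1,j+2}(\Gamma)$ for $k=3$.
\end{proof}

Two quasi-polynomials that agree for $k\ge5$ agree for all $k$. Consequently
\begin{equation}\label{eq:chi}
\chi_{k,j}(\Gamma(D_1,D_2))=\Phi_{k,j}(D_1,D_2)\qquad(k\in\bZ).
\end{equation}

\section{The contribution of each Arthur parameter}\label{sec:spec}

We shall prove the following two statements.

\begin{proposition}\label{prop:one}
No cuspidal representation $\pi$ of $H(\bA)$ with $\pi_\infty\simeq\cB_{1,j}$ has nonzero
Iwahori-fixed vectors at every prime.
\end{proposition}

\begin{proposition}\label{prop:count}
For $k\ge2$ we have
\[
\dim S_{k,j}(\Gamma(D_1,D_2))=\sum_{c\mid D_1}2^{\omega(c)}g_{k,j}(c)+y_{k,j}+s_{k,j}.
\]
\end{proposition}

For $k\ge3$, Proposition \ref{prop:count} overlaps with \cite{IK17}, \cite{Ibu18} and
\cite{RW21}. We include this range because the proof is the same and because it can be
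tested against the values of $\Phi_{k,j}$.

\subsection{Local representations at $p\mid D$}

Let $K^{(i)}$ denote the group $K_p$ in the case $p\mid D_i$. The intersection
$\mathcal I=K^{(1)}\cap K^{(2)}$ is an Iwahori subgroup, and $[K^{(i)}:\mathcal I]=p^i+1$
\cite[subsection 4.1]{Kit11}. The minimal parabolic subgroup of $H_p$ has Levi factor
$\bQ_p^\times\times(B_p^\times/\bQ_p^\times)$. For an unramified character $\chi$ and
$\sigma\in\{1,\xi\}$, let $I(\chi,\sigma)$ be the representation obtained by normalized
induction from $\chi\otimes(\sigma\circ\mathrm{Nrd})$. The irreducible representations
with nonzero $\mathcal I$-fixed vectors are the constituents of these \cite{Bor76}.
We write $S_d$ for the $d$-dimensional irreducible representation of $SL_2$.

\begin{lemma}\label{lem:local}
$I(\chi,\sigma)$ is reducible exactly when $\chi\sigma=\ab^{\pm3/2}$ or $\xi\ab^{\pm1/2}$.
In the first case its constituents are a character and a twisted Steinberg representation.
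In the second they are a square-integrable representation $\delta_\sigma$ and a Langlands
quotient $J_\sigma$. The fixed vectors and the $L$-parameters are as follows.
\begin{center}\upshape
\begin{tabular}{c|c|c|c}
$\pi$&$\dim\pi^{K^{(1)}}$&$\dim\pi^{K^{(2)}}$&$L$-parameter\\ \hline
$I(\chi,\sigma)$, irreducible&$1$&$1$&$\chi\oplus\chi^{-1}\oplus\sigma S_2$\\
character&$1$&$1$&$\sigma\ab^{3/2}\oplus\sigma\ab^{-3/2}\oplus\sigma S_2$\\
Steinberg&$0$&$0$&$\sigma S_4$\\
$\delta_\sigma$&$1$&$0$&$S_2\oplus\xi S_2$\\
$J_\sigma$&$0$&$1$&$\sigma\xi\ab^{1/2}\oplus\sigma\xi\ab^{-1/2}\oplus\sigma S_2$
\end{tabular}
\end{center}
The $L$-packet of $S_2\oplus\xi S_2$ on $H_p$ is $\{\delta_1,\delta_\xi\}$.
\end{lemma}

\begin{proof}
The Hecke algebra of $\mathcal I$ is generated by $T_1,T_2$, with $(T_i-p^i)(T_i+1)=0$,
and by a central involution. The involution is given by the scalar matrix attached to a
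prime element of $B_p$, and it acts on $I(\chi,\sigma)^{\mathcal I}$ by $\sigma(p)$.
The $K^{(i)}$-fixed vectors form the $p^i$-eigenspace of $T_i$. The space
$I(\chi,\sigma)^{\mathcal I}$ has dimension two, and the Iwasawa decomposition shows that
it contains one $K^{(i)}$-fixed line.

Reducibility means that a character of the Hecke algebra occurs. On a character,
$(T_1,T_2)$ takes one of the values
\[
(p,p^2),\quad(-1,-1),\quad(p,-1),\quad(-1,p^2).
\]
The operator $p^{-3/2}T_1T_2$ then acts by $p^{3/2}$, $p^{-3/2}$, $-p^{-1/2}$, $-p^{1/2}$
respectively. Through the Jacquet module, its eigenvalues on $I(\chi,\sigma)^{\mathcal I}$
are $(\chi\sigma)(p)^{\pm1}$. A character is square-integrable exactly when this eigenvalue
has absolute value less than $1$. This gives the points of reducibility and the two
columns of dimensions.

The parameters are those of \cite{GT14}, whose packets are the endoscopic ones by
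\cite{CG15}. Finally, $\delta_1$ and $\delta_\xi$ are distinguished by the central
involution, and the packet of $S_2\oplus\xi S_2$ on the non-split group has two elements.
\end{proof}

\subsection{The discrete spectrum}

For a cuspidal representation $\nu$ of $GL_m(\bA)$, let $\nu[d]$ be the isobaric sum
$\nu\ab^{(d-1)/2}\boxplus\dots\boxplus\nu\ab^{(1-d)/2}$. Below, $\sigma,\sigma_1,\sigma_2$
are Hecke characters of order at most two, and $\mu,\mu_1,\mu_2$ are cuspidal
representations of $PGL_2(\bA)$. An Arthur parameter $\psi$ for $H$ is of one of six types:
\begin{itemize}
\item[(G)] a symplectic cuspidal representation of $GL_4(\bA)$;
\item[(Y)] $\mu_1\boxplus\mu_2$ with $\mu_1\ne\mu_2$;
\item[(P)] $\mu\boxplus\sigma[2]$;
\item[(Q)] $\nu[2]$, where $\nu$ is a self-dual cuspidal representation of $GL_2(\bA)$
with nontrivial central character;
\item[(B)] $\sigma_1[2]\boxplus\sigma_2[2]$ with $\sigma_1\ne\sigma_2$;
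\item[(F)] $\sigma[4]$.
\end{itemize}
Let $\psi_v$ be the $L$-parameter at $v$ of this isobaric representation of $GL_4(\bA)$.

\begin{theorem}[Arthur \cite{Art13}, Ishimoto \cite{Ish24}]\label{thm:amf}
The discrete spectrum of $H$ is $\bigoplus_\psi L^2_\psi$, where the constituents of
$L^2_\psi$ have Satake parameter $\psi_p$ for almost all $p$.

If $\psi$ is of type $\mathrm{(G)}$, then $L^2_\psi$ is the multiplicity-free sum of all
$\bigotimes_v\pi_v$ with $\pi_v$ in the packet of $\psi_v$. If $\psi$ is of type
$\mathrm{(Y)}$, the same holds for the sum over those with $\prod_v\langle t,\pi_v\rangle=1$.
Here $t$ acts by $-1$ on $\mu_1$ and by $1$ on $\mu_2$, and $\langle\cdot,\pi_v\rangle$ is
the character of the component group of $\psi_v$ attached to $\pi_v$.
\end{theorem}

The local parameters of a unitary cuspidal representation of $GL_m$ are \emph{almost
tempered}, by the Jacquet--Shalika bound: every irreducible summand is a tempered one
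twisted by $\ab^e$ with $|e|<1/2$. So in types (G) and (Y) the packets are $L$-packets
\cite[Lemma 5.5]{GI18}. At a prime $p$, their members correspond to the characters of the
component group whose value at $-1$ is $1$ if $p\nmid D$ and $-1$ if $p\mid D$.
At a split place, the trivial character belongs to the generic member.

Type (P) is not decomposed in \cite{Ish24}. It is covered by Gan's extension \cite{Gan08}
to inner forms of the Saito--Kurokawa theory of Piatetski-Shapiro and Waldspurger; see
also \cite{Sch05} and \cite[section 4]{Qiu13}. The representations concerned are the theta
lifts of the Waldspurger packet of $\mu$ on the metaplectic cover of $SL_2$. Indeed, their
partial $L$-function $L^S(s,\mu)\zeta^S(s+\frac12)\zeta^S(s-\frac12)$ has a pole at $s=3/2$.
At every place we label by $+$ the member of the Waldspurger packet that comes from $PGL_2$,
and by $-$ the one that comes from the division algebra.

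\begin{theorem}[Gan \cite{Gan08}]\label{thm:sk}
Let $\psi=\mu\boxplus1[2]$. There are representations $\pi_v^+$ of $H(\bQ_v)$, and also
$\pi_v^-$ if $\mu_v$ is square-integrable, each irreducible or zero, such that
\[
L^2_\psi=\bigoplus\ \bigotimes_v\pi_v^{\epsilon_v},\qquad\text{summed over the signs with }
\prod_v\epsilon_v=\varepsilon(1/2,\mu).
\]
They have the following properties.

$(1)$ The representation $\pi_\infty^+$ has $L$-parameter $\psi_\infty$. If $\mu_\infty$ is
the discrete series of weight $2k-2$, then $\pi_\infty^-=\cB_{k,0}$.

$(2)$ If $p\nmid D$, then $\pi_p^\epsilon$ is spherical exactly when $\mu_p$ is unramified
and $\epsilon=+$.

$(3)$ Let $p\mid D$. If $\mu_p=\chi\boxplus\chi^{-1}$ is unramified, then $\pi_p^+=I(\chi,1)$.
If $\mu_p=\St$, then $\pi_p^+=0$ and $\pi_p^-=I(\ab^{1/2},1)$.
If $\mu_p=\xi\St$, then $\pi_p^+=\delta_1$ and $\pi_p^-=J_\xi$.
\end{theorem}

\subsection{The contribution of types (Q), (B) and (F)}

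For these types Theorem \ref{thm:amf} gives information only at almost all primes.
We recover the others by a standard comparison of functional equations.

\begin{lemma}\label{lem:ram}
Let $\pi\subset L^2_\psi$ be cuspidal. If $\pi_p$ has a nonzero Iwahori-fixed vector,
then $\psi_p$ is trivial on the inertia group.
\end{lemma}

\begin{proof}
We use the doubling $\gamma$-factors of Lapid and Rallis \cite{LR05}. They are multiplicative
on constituents of induced representations, have the expected values at archimedean and
unramified places, and enter the global functional equation. Put
$r_v(s)=\gamma(s,\pi_v)/\gamma(s,\psi_v)$. The functional equations of $\pi$ and $\psi$ give
$\prod_{v\in S}r_v(s)=1$ for a large finite set $S$ containing $p$ and $\infty$.

The function $r_p$ is rational in $p^{-s}$. Suppose it has a zero or a pole at $s_0$. It then
has one at each point $s_0+2\pi in/\log p$, $n\in\bZ$. For a prime $q\ne p$, only finitely
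many of these points are zeros or poles of $r_q$, since $\log p/\log q$ is irrational.
The same is true of $r_\infty$, whose zeros and poles lie in a horizontal strip.
This contradicts the product formula. So $\gamma(s,\pi_p)$ and $\gamma(s,\psi_p)$ have the
same divisor.

For an $L$-parameter $\phi$, let $A(\phi)$ be the multiset of Frobenius eigenvalues on the
inertia invariants of $w\mapsto\phi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$. Up to a monomial
in $p^{-s}$,
\begin{equation}\label{eq:gamma}
\gamma(s,\phi)=\prod_{\alpha\in A(\phi)}\frac{1-\alpha p^{-s}}{1-\alpha^{-1}p^{s-1}}.
\end{equation}
In the variable $p^s$, its divisor is $(1-[p])\sum_\alpha[\alpha]\in\bZ[\bC^\times]$.
Since $1-[p]$ is not a zero divisor in this group ring, the divisor determines $A(\phi)$.

Now $\pi_p$ is a constituent of an unramified principal series. By multiplicativity,
$\gamma(s,\pi_p)$ has the form \eqref{eq:gamma} for a multiset of four elements.
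For $p\mid D$ this uses that the character $\sigma\circ\mathrm{Nrd}$ of the anisotropic
$SO_3$ contributes $\sigma(p)p^{\pm1/2}$, as one sees by applying the first two paragraphs
to an automorphic character of a global anisotropic $SO_3$.
Hence $A(\psi_p)$ has four elements, and inertia acts trivially.
\end{proof}

\begin{corollary}\label{cor:types}
Let $\pi\subset L^2_\psi$ be cuspidal with nonzero Iwahori-fixed vectors at every prime.
Then $\psi$ is of type $\mathrm{(G)}$ or $\mathrm{(Y)}$, or $\psi=\mu\boxplus1[2]$.
In the last case $\mu$ has squarefree conductor.
\end{corollary}

\begin{proof}
Every nontrivial quadratic Hecke character of $\bQ$ is ramified at some prime. Apply this and
Lemma \ref{lem:ram} to the central character of $\nu$, to $\sigma_1\sigma_2$, and to $\sigma$.
This excludes (Q) and (B), and gives $\sigma=1$ in (P). In type (P) the lemma also shows that
each $\mu_p$ is unramified, $\St$ or $\xi\St$. In type (F), $\pi_p$ is a character for almost
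all $p$. Then $\pi$ is a character by strong approximation, so it is not cuspidal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Suppose that $\pi$ exists, and let $\psi$ be its parameter. The part of $\phi_{1,j}$ with
exponent $1/2$ has dimension two. In types (G) and (Y) the parameter $\psi_\infty$ of
$\pi_\infty$ is almost tempered, so these types are impossible. By Corollary \ref{cor:types}
we have $\psi=\mu\boxplus1[2]$. The part of $\psi_\infty$ with exponent $1/2$ then has
dimension one, so $\pi_\infty\ne\pi_\infty^+$. Also $\pi_\infty^-$ is tempered when it exists,
so $\pi_\infty\ne\pi_\infty^-$. This contradicts Theorem \ref{thm:sk}.
\end{proof}

From now on $k\ge2$. We compute the contributions of the three remaining types to
\eqref{eq:adelic}.

\subsection{The contribution of type (P)}

Since $\cB_{k,j}$ is tempered and $\pi_\infty^+$ is not, we need $\epsilon_\infty=-$.
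Then $j=0$ and $\mu_\infty$ has weight $2k-2$. By Corollary \ref{cor:types} and Theorem
\ref{thm:sk}(2), $\mu$ is generated by some $f\in\cN_{2k-2}(n)$ with $n\mid D$.

By Lemma \ref{lem:local} and Theorem \ref{thm:sk}(2),(3), at each prime exactly one sign
$\epsilon_p$ gives nonzero $K_p$-fixed vectors, and these form a line. This sign is
\[
\epsilon_p=\begin{cases}
+&\text{if }p\nmid n,\\
-&\text{if }p\mid n\text{ and }w_p(f)=-1,\\
+&\text{if }p\mid\gcd(n,D_1)\text{ and }w_p(f)=1,\\
-&\text{if }p\mid\gcd(n,D_2)\text{ and }w_p(f)=1.
\end{cases}
\]
We have $\varepsilon(1/2,\mu)=(-1)^{k-1}\prod_{p\mid n}w_p(f)$, so the global condition is
$\prod_{p\mid n}\epsilon_pw_p(f)=(-1)^k$. The factor $\epsilon_pw_p(f)$ equals $-1$ only in the
last of the four cases. Hence type (P) contributes $s_{k,j}$.

\subsection{The contribution of type (G)}\label{subsec:G}

Let $\psi$ be of type (G) or (Y). It can contribute only if $\psi_\infty=\phi_{k,j}$ and
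$\psi_p$ is unramified for all $p\nmid D$. For such $p$ the packet then consists of one
spherical representation, with trivial character. Let $p\mid D$. As $\psi_p$ is almost
tempered, Lemma \ref{lem:local} leaves two possibilities.
\begin{itemize}
\item[(a)] $\psi_p=\chi\oplus\chi^{-1}\oplus\sigma S_2$ with $\chi$ unramified and
$\sigma\in\{1,\xi\}$. The packet has one member, which has one $K_p$-fixed line.
\item[(b)] $p\mid D_1$ and $\psi_p=S_2\oplus\xi S_2$. The packet has two members, each with one
$K_p$-fixed line.
\end{itemize}
Let $c\mid D_1$ be the product of the primes in case (b). By Theorem \ref{thm:amf}, a parameter
of type (G) satisfying these conditions contributes $2^{\omega(c)}$.

A symplectic parameter has the shape (a) exactly when its conductor exponent is $1$, because a
ramified character would occur together with a second summand, its dual. An almost tempered
parameter equals $S_2\oplus\xi S_2$ exactly when its $L$-factor is $(1-p^{-1-2s})^{-1}$.
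Indeed, an unramified summand $\chi S_d$ with $|\chi|=\ab^e$ gives an inverse root of absolute
value $p^{-e-(d-1)/2}$, and for $|e|<1/2$ this equals $p^{-1/2}$ only if $d=2$ and $e=0$.
The conductor exponent is then $2$.

By subsection \ref{subsec:new}, there are therefore $g_{k,j}(c)$ parameters with a given $c$.
Hence type (G) contributes $\sum_{c\mid D_1}2^{\omega(c)}g_{k,j}(c)$.

\subsection{The contribution of type (Y)}

Since $\psi_\infty=\phi_{k,j}$, we may take $\mu_1$ and $\mu_2$ to be generated by newforms $f$
and $f'$ of weights $j+2k-2$ and $j+2$. The character attached to $\cB_{k,j}$ is nontrivial, and
it is trivial at $-1$. The component group at infinity is generated by $t$ and $-1$; for $k=2$
the centralizer is $O_2(\bC)$ and $t$ is a reflection. Hence $\langle t,\cB_{k,j}\rangle=-1$.

Now use the local conditions of subsection \ref{subsec:G}. The levels of $f$ and $f'$ divide $D$.
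In case (a), $p$ divides exactly one of the two levels, and $\langle t,\pi_p\rangle=-1$ if and
only if $p$ divides the level of $f$. In case (b), $p$ divides both levels and
$w_p(f)=-w_p(f')$, and the two members of the packet have opposite values of
$\langle t,\pi_p\rangle$.

Let $d$ be the product of the primes with $\langle t,\pi_p\rangle=-1$. Then $f$ has level
$[d,c]$, $f'$ has level $[D/d,c]$, and $\pi$ is determined by $(f,f',d)$. The condition in
Theorem \ref{thm:amf} says that $\omega(d)$ is odd. Conversely, every triple counted in the
definition of $y_{k,j}$ has $f\ne f'$, and it gives one representation with one fixed line.

For $k\ge3$ the weights distinguish $f$ from $f'$. For $k=2$ the triples $(f,f',d)$ and
$(f',f,D/d)$ give the same representation, and both are counted because $\omega(D)$ is even.
This accounts for the factor $\kappa$. Hence type (Y) contributes $y_{k,j}$, and Proposition
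\ref{prop:count} is proved. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The case $k\le0$ is Lemma \ref{lem:elem}. The case $k=1$ follows from \eqref{eq:adelic} and
Proposition \ref{prop:one}. The case $k=2$ is contained in Proposition \ref{prop:count}.
For $k\ge3$ we combine Proposition \ref{prop:coh}, the identity \eqref{eq:chi}, and the
vanishing of $S_{1,j+2}(\Gamma(D_1,D_2))$. \qed

\begin{remark}
Propositions \ref{prop:coh} and \ref{prop:one} apply to every group $\Gamma\subset G(\bQ)$
defined by a parahoric subgroup at each prime. For all these groups $S_{1,j}(\Gamma)=0$, and any
quasi-polynomial formula valid for large $k$ remains valid for $k\ge3$, with the correction $+1$
at $(k,j)=(3,0)$.
\end{remark}

\section{Numerical examples}\label{sec:ex}

\subsection{Weights three and four}

By Theorem \ref{thm:main}, the columns $k=3,4$ of the tables in \cite[section 6]{Kit11} are true
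dimensions, once $1$ is added at $(k,j)=(3,0)$. For $j=0$ we obtain the following values.
\begin{center}
\begin{tabular}{|c|cccc|cccc|cccc|}\hline
$D_1$&6&3&2&1&10&5&2&1&15&5&3&1\\
$D_2$&1&2&3&6&1&2&5&10&1&3&5&15\\ \hline
$k=3$&0&1&1&0&0&0&1&1&1&2&2&1\\
$k=4$&2&2&1&1&4&2&2&2&9&3&5&3\\ \hline
\end{tabular}
\end{center}
These can be compared with Proposition \ref{prop:count}. Take $D=6$. The only newform of weight
$4$ and level dividing $6$ has level $6$ and $w_2=w_3=1$. So $s_{3,0}=1$ for $D_2=2,3$ and
$s_{3,0}=0$ for $D_2=1,6$, in agreement with the row $k=3$. The newforms of weight $6$ are
\[
f=q-6q^2+9q^3+\cdots\in\cN_6(3),\qquad f'=q+4q^2-9q^3+\cdots\in\cN_6(6),
\]
with $w_3(f)=-1$, $w_2(f')=-1$ and $w_3(f')=1$. They give $s_{4,0}=2,2,1,1$, in agreement with
the row $k=4$.

\subsection{Weight two}

Poor, Shurman and Yuen \cite{PSY17} showed that the paramodular cusp forms of weight two and
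composite squarefree level below $300$ are Gritsenko lifts, except for one further newform at
each of the levels $249$ and $295$. Gritsenko lifts are not of general type. Each of the two
further forms has a good Euler factor equal to that of an abelian surface, so it is of type (G)
or (Y). Type (Y) contains no holomorphic paramodular forms \cite{Sch18}. Theorem \ref{thm:main}
therefore gives the following.

\begin{corollary}
For $D<300$ we have
\[
\dim S_{2,0}(\Gamma(1,D))=s_{2,0}
+\frac12\sum_{\substack{d\mid D\\ \omega(d)\text{ odd}}}\sharp\cN_2(d)\cdot\sharp\cN_2(D/d)
+\begin{cases}1&\text{if }D=249,\ 295,\\0&\text{otherwise.}\end{cases}
\]
\end{corollary}

The newform of weight $2$ and level $15$ has $w_3=1$ and $w_5=-1$. Hence
$S_{2,0}(\Gamma(1,15))=0$, whereas $\Phi_{2,0}(1,15)=1$. In the other direction, the forms
$f,f'$ of weight $6$ above have opposite signs at $3$. They give $y_{2,4}\ge1$ for
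$(D_1,D_2)=(6,1)$, so $S_{2,4}(\Gamma(6,1))\ne0$, whereas $\Phi_{2,4}(6,1)=0$.
Thus the range $k\ge3$ for Kitayama's formula cannot be enlarged.

\begin{thebibliography}{AGIKMS}

\bibitem[Ara81]{Ara81} T. Arakawa, The dimension of the space of cusp forms on the Siegel upper
half plane of degree two related to a quaternion unitary group, J. Math. Soc. Japan 33 (1981).

\bibitem[Art13]{Art13} J. Arthur, \emph{The endoscopic classification of representations},
AMS Colloq. Publ. 61, 2013.

\bibitem[AS68]{AS68} M. F. Atiyah and I. M. Singer, The index of elliptic operators III,
Ann. of Math. 87 (1968).

\bibitem[AGIKMS]{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin,
Local intertwining relations and co-tempered $A$-packets of classical groups, arXiv:2410.13504.

\bibitem[Bor76]{Bor76} A. Borel, Admissible representations of a semi-simple group over a local
field with vectors fixed under an Iwahori subgroup, Invent. Math. 35 (1976).

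\bibitem[CG15]{CG15} P.-S. Chan and W. T. Gan, The local Langlands conjecture for GSp(4) III,
J. Number Theory 146 (2015).

\bibitem[EHW83]{EHW83} T. Enright, R. Howe and N. Wallach, A classification of unitary highest
weight modules, Progr. Math. 40, 1983.

\bibitem[Fal83]{Fal83} G. Faltings, On the cohomology of locally symmetric Hermitian spaces,
Lecture Notes in Math. 1029, 1983.

\bibitem[FC90]{FC90} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties},
Springer, 1990.

\bibitem[Gan08]{Gan08} W. T. Gan, The Saito--Kurokawa space of $PGSp_4$ and its transfer to inner
forms, in \emph{Eisenstein series and applications}, Progr. Math. 258, 2008.

\bibitem[GI18]{GI18} W. T. Gan and A. Ichino, The Shimura--Waldspurger correspondence for
$\mathrm{Mp}_{2n}$, Ann. of Math. 188 (2018).

\bibitem[GT14]{GT14} W. T. Gan and W. Tantono, The local Langlands conjecture for GSp(4) II:
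the case of inner forms, Amer. J. Math. 136 (2014).

\bibitem[GP26]{GP26} L. Gratien and X. Pig\'e, The weighted fundamental lemma via $p$-adic
integration, arXiv:2612.33495.

\bibitem[HD26]{HD26} C. Halleck-Dub\'e, The weighted fundamental lemma for non-split groups,
arXiv:2611.26750.

\bibitem[HZ01]{HZ01} M. Harris and S. Zucker, Boundary cohomology of Shimura varieties III,
M\'em. Soc. Math. Fr. 85 (2001).

\bibitem[Has84]{Has84} K. Hashimoto, The dimension of the spaces of cusp forms on Siegel upper
half plane of degree two II. The $\bQ$-rank one case, Math. Ann. 266 (1984).

\bibitem[Ibu07]{Ibu07} T. Ibukiyama, Dimension formulas of Siegel modular forms of weight 3 and
supersingular abelian surfaces, in \emph{Siegel modular forms and abelian varieties}, 2007, 39--60.

\bibitem[Ibu18]{Ibu18} T. Ibukiyama, Conjectures on correspondence of symplectic modular forms of
middle parahoric type and Ihara lifts, Res. Math. Sci. 5 (2018).

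\bibitem[IK17]{IK17} T. Ibukiyama and H. Kitayama, Dimension formulas of paramodular forms of
squarefree level and comparison with inner twist, J. Math. Soc. Japan 69 (2017), 597--671.

\bibitem[Ish24]{Ish24} H. Ishimoto, The endoscopic classification of representations of
non-quasi-split odd special orthogonal groups for generic parameters, Int. Math. Res. Not. (2024);
arXiv:2301.12143.

\bibitem[Kit11]{Kit11} H. Kitayama, An explicit dimension formula for Siegel cusp forms with
respect to the non-split symplectic groups, J. Math. Soc. Japan 63 (2011), 1263--1310.
Numbering as in arXiv:1004.5062.

\bibitem[LR05]{LR05} E. Lapid and S. Rallis, On the local factors of representations of classical
groups, in \emph{Automorphic representations, $L$-functions and applications}, de Gruyter, 2005.

\bibitem[Mum77]{Mum77} D. Mumford, Hirzebruch's proportionality theorem in the non-compact case,
Invent. Math. 42 (1977).

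\bibitem[Pet15]{Pet15} D. Petersen, Cohomology of local systems on the moduli of principally
polarized abelian surfaces, Pacific J. Math. 275 (2015).

\bibitem[PSY17]{PSY17} C. Poor, J. Shurman and D. S. Yuen, Siegel paramodular forms of weight 2
and squarefree level, Int. J. Number Theory 13 (2017).

\bibitem[Qiu13]{Qiu13} Y. Qiu, The Bessel period functional on SO(5): the nontempered case,
arXiv:1312.5793.

\bibitem[RS07]{RS07} B. Roberts and R. Schmidt, \emph{Local newforms for GSp(4)},
Lecture Notes in Math. 1918, 2007.

\bibitem[RW21]{RW21} M. R\"osner and R. Weissauer, Global liftings between inner forms of GSp(4),
arXiv:2103.14715.

\bibitem[Sai90]{Sai90} M. Saito, Mixed Hodge modules, Publ. RIMS 26 (1990).

\bibitem[Sch05]{Sch05} R. Schmidt, The Saito--Kurokawa lifting and functoriality,
Amer. J. Math. 127 (2005), 209--240.

\bibitem[Sch17]{Sch17} R. Schmidt, Archimedean aspects of Siegel modular forms of degree 2,
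Rocky Mountain J. Math. 47 (2017).

\bibitem[Sch18]{Sch18} R. Schmidt, Packet structure and paramodular forms,
Trans. Amer. Math. Soc. 370 (2018).

\bibitem[Wak12]{Wak12} S. Wakatsuki, Dimension formulas for spaces of vector-valued Siegel cusp
forms of degree two, J. Number Theory 132 (2012), 200--253.

\bibitem[Wal84]{Wal84} N. Wallach, On the constant term of a square integrable automorphic form,
in \emph{Operator algebras and group representations II}, Pitman, 1984.

\bibitem[Wei92]{Wei92} R. Weissauer, Modular forms of genus 2 and weight 1, Math. Z. 210 (1992).

\end{thebibliography}

\end{document}
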